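\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{propA}{Property A}
\newtheorem*{propC}{Property C}
\newtheorem{nota}[prop]{Notation}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\inv}{^{-1}}
\newcommand{\dive}{\preccurlyeq}
\newcommand{\leads}{\rightsquigarrow}
\newcommand{\wm}[1]{\vert#1\vert_-}
\newcommand{\wpl}[1]{\vert#1\vert_+}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{A shorter approach to the braid ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid group; orderable group; well-ordering; normal form; fundamental braid}

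\subjclass{20F36, 20F60, 05A05}

\begin{abstract}
We give short proofs of Dehornoy's results on the linear ordering of the divisors of~$\D_n^d$. For arbitrary~$n$, an argument about covers in a finite poset shows that any two divisors of a positive braid are joined, within the set of divisors, by a $\s$-positive path. This yields the Comparison Property and the formulas for the complexity and the heights, without handle reduction. For $3$~strands, we identify the increasing enumeration of~$\Div(\D_3^d)$ with a traversal of truncated binary trees. Dehornoy's Pascal triangle and the well-ordering of~$B_3^+$ in type~$\omega^\omega$ follow, with no counting argument.
\end{abstract}

\maketitle

This paper is about the way the standard ordering of braids arranges the divisors of a positive braid. Its purpose is to reprove, by much shorter arguments, the results obtained on this question by P.\,Dehornoy in~\cite{Dhh}.

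The ordering rests on two statements. Property~A says that a $\s$-positive word never represents the trivial braid, and it makes the relation~$<$ a partial order. Property~C, the Comparison Property, says that this order is linear. The finite sets~$\Div(\D_n^d)$, formed by the divisors of the powers of Garside's fundamental braid, exhaust the monoid~$B_n^+$, and~\cite{Dhh} establishes the following about them:

- $(i)$ for all~$n$, the complexity of~$\D_n^d$ is its $(n-1)$-height minus one, and its $r$-height is the number of divisors whose $d$th normal factor is right divisible by~$\D_r$;

- $(ii)$ for $n = 3$, the increasing enumeration of~$\Div(\D_3^d)$ is given by an explicit recursion shaped like a Pascal triangle;

- $(iii)$ as an application, Property~C holds in~$B_3$, and $(B_3^+, <)$ is a well-ordering of type~$\omega^\omega$, a result that goes back to Laver~\cite{Lve} and Burckel~\cite{Bur}.

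The proof of~$(i)$ in~\cite{Dhh} relies on the convergence of handle reduction~\cite{Dfo}. For~$(ii)$, a candidate sequence is written down, the quotients of its consecutive entries are computed by induction, and its length is matched with the cardinality of~$\Div(\D_3^d)$, which comes from an incidence matrix for normal sequences.

Here $(i)$ is proved in Propositions~\ref{P:Complexity} and~\ref{P:Heights}. The idea is to contract all edges with index less than~$r$ in the Cayley graph of the divisors. The braid relations then leave each vertex with at most one upper cover and at most one lower cover, so each component is a chain. The argument takes less than a page, and it proves Property~C for every~$n$ on the way. As in~\cite{Dhh}, we quote Property~A and the basic facts of Garside's theory.

Points~$(ii)$ and~$(iii)$ are Propositions~\ref{P:Pascal}, \ref{P:Linear3} and~\ref{P:Well}. We write a $3$-braid as a power of~$\D_3$, followed by a word in~$\s_1\inv$ and~$\s_2$, followed by a power of~$\s_1$. In these coordinates, the ordering is the left-to-right order of a binary tree, and dividing~$\D_3^d$ amounts to two bounds on the numbers of letters. The enumeration can then be read off. This part starts from the presentation of~$B_3$ and quotes nothing, not even Property~A.

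Several ingredients come from earlier work. The local move in Lemma~\ref{L:Push} is that of handle reduction, as is the idea of applying Property~A inside a set of divisors; see~\cite{Dfo} and the simplified convergence proofs in~\cite{Dhn, DDRW}. What we add is the covering argument, which removes the need to follow a sequence of reductions. The normal form for $3$-braids is known: it appears, with the generators exchanged, in Datta~\cite[Theorem~3.4]{Dat}, and a version up to conjugacy is due to Murasugi~\cite{Mur}. The closest treatment of~$(iii)$ that we know is by Carlucci, Dehornoy and Weiermann~\cite[Section~1]{CDW}. They compare Burckel normal words by pushing factors~$\D_3$ across a word, and Lemma~\ref{L:Between} is a one-line case of that device. Navas~\cite{Nav} gave another elementary construction of the ordering of~$B_3$, and our proof of Property~A for~$B_3$ follows his use of the action of $2 \times 2$ matrices on the circle. These constructions do not yield~$(ii)$ directly; in the coordinates used here, the order and the divisibility are visible at the same time.

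Section~\ref{S:Back} fixes the notation. Section~\ref{S:General} deals with an arbitrary number of strands. Section~\ref{S:Three}, which is independent of Section~\ref{S:General}, deals with three strands.

\section{Background}
\label{S:Back}

\subsection{Positive braids}

The group~$B_n$ has generators $\s_1, \dots, \s_{n-1}$ and relations $\s_i\s_j = \s_j\s_i$ for $\vert i-j\vert \ge 2$ and $\s_i\s_j\s_i = \s_j\s_i\s_j$ for $\vert i-j\vert = 1$. The submonoid generated by the~$\s_i$'s is~$B_n^+$, and its elements are called \emph{positive}. For positive $x, z$, we write $x \dive z$ when $x\inv z$ is positive, and we let $\Div(z)$ be the set of all such left divisors~$x$. We put $\D_1 = 1$ and $\D_n = \s_1 \cdots \s_{n-1}\D_{n-1}$. The following facts from~\cite{Gar} are used in Section~\ref{S:General}.

\smallskip
(G1) The above relations present~$B_n^+$ as a monoid. So all positive expressions of a braid have the same length and involve the same generators, and $\Div(z)$ is finite. Every $n$-braid is $x\inv y$ with $x, y$ in~$\Div(\D_n^d)$ for some~$d$.

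(G2) If $\s_i$ and~$\s_j$ both left divide a positive braid, then so does $\s_i\s_j$ when $\vert i-j\vert \ge 2$, and so does $\s_i\s_j\s_i$ when $\vert i-j\vert = 1$.

\subsection{The normal form}

The divisors of~$\D_n$ are called \emph{simple}. A sequence $(s_1, s_2, \dots)$ of simple braids is \emph{normal} if every generator that left divides~$s_{k+1}$ right divides~$s_k$. The next facts, see~\cite{ElM} and \cite[Chapter~9]{Eps}, are needed only for Proposition~\ref{P:Heights}.

\smallskip
(G3) A positive $n$-braid is the product of a unique normal sequence that is eventually trivial, whose entries are called its \emph{factors}. It divides~$\D_n^d$ if and only if it has at most $d$ nontrivial factors, if and only if it is a product of $d$ simple braids. For $s$ simple, $s\s_i$ is simple unless $\s_i$ right divides~$s$. On either side, $\D_r$ is the least common multiple of $\s_1, \dots, \s_{r-1}$.

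\subsection{The ordering and its parameters}

A braid word is \emph{$\s_m$-positive} if it contains~$\s_m$ but neither~$\s_m\inv$ nor any~$\s_i^{\pm1}$ with $i > m$. It is \emph{$\s$-positive} if this holds for some~$m$. We write $x <_r y$ if $x\inv y$ has a $\s_m$-positive expression for some $m \ge r$, and $x < y$ for $x <_1 y$. These relations are transitive and invariant under left multiplication.

\begin{propA}[\cite{Dfb}; for short proofs, see \cite{Lar, DDRW}]
\emph{No $\s$-positive word represents the trivial braid.}
\end{propA}

Thus each~$<_r$ is a strict partial order. The second property will not be assumed anywhere.

\begin{propC}
\emph{For every nontrivial braid~$x$, one of $x$, $x\inv$ has a $\s$-positive expression. Equivalently, the order~$<$ is linear.}
\end{propC}

For $z$ positive, $\G(z)$ is the graph with vertex set~$\Div(z)$ that has a $\s_i$-edge from~$x$ to~$x\s_i$ whenever both are vertices. It is connected. A path may cross a $\s_i$-edge forwards, reading~$\s_i$, or backwards, reading~$\s_i\inv$, and so it is labeled by a braid word.

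\begin{defi}[\cite{Dhh}]
Let $z$ be a positive braid. Its \emph{$r$-height}~$h_r(z)$ is the largest cardinality of a $<_r$-chain in~$\Div(z)$. If $z \ne 1$ and $\s_m$ is the generator of highest index in~$z$, the \emph{complexity}~$c(z)$ is the largest number of letters~$\s_m$ in a $\s$-positive word that labels a path in~$\G(z)$.
\end{defi}

\section{The ordered sets $(\Div(z), <)$}
\label{S:General}

\subsection{Translating a path}

Let $z$ be a positive braid.

\begin{defi}
For $r \ge 1$, an \emph{$r$-class} is a connected component of the graph obtained from~$\G(z)$ by keeping only the $\s_i$-edges with $i < r$. We write $x \leads_r y$ if some path in~$\G(z)$, possibly empty, goes from~$x$ to~$y$ and reads only letters among $\s_1^{\pm1}, \dots, \s_{r-1}^{\pm1}, \s_r$. By $x \leads_0 y$ we mean $x = y$.
\end{defi}

\begin{lemm}
\label{L:Push}
Assume $r \ge 1$, $x \leads_{r-1} y$ and $x\s_r \dive z$. Then we have $y\s_r \dive z$ and $x\s_r \leads_r y\s_r$.
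\end{lemm}

\begin{proof}
By induction on the length of the path, we may assume that it has a single edge. There are three cases.

If $y = x\s_i$ with $i \le r-2$, then (G2), applied to~$x\inv z$, shows that $y\s_r = x\s_r\s_i$ divides~$z$. So a $\s_i$-edge goes from~$x\s_r$ to~$y\s_r$.

If $x = y\s_i$ with $i \le r-2$, then $y\s_r\s_i = x\s_r$ divides~$z$. So $y\s_r$ divides~$z$, and a $\s_i$-edge goes from~$y\s_r$ to~$x\s_r$.

If $y = x\s_{r-1}$, then (G2) shows that $x\s_r\s_{r-1}\s_r = y\s_r\s_{r-1}$ divides~$z$. So $\s_{r-1}\s_r\s_{r-1}\inv$ labels a path in~$\G(z)$ from~$x\s_r$ to~$y\s_r$.
\end{proof}

We also need a symmetry. Let $x \mapsto \widetilde x$ be the antiautomorphism of~$B_n$ that fixes each~$\s_i$. Then $x \mapsto \widetilde{x\inv z}$ maps~$\G(z)$ bijectively onto~$\G(\widetilde z)$. It preserves the labels of the edges and reverses their directions.

\subsection{The classes form chains}

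\begin{prop}
\label{P:Chain}
Let $r \ge 1$ and let $K$ be an $(r+1)$-class of~$\G(z)$. The $r$-classes included in~$K$ can be numbered $C_1, \dots, C_N$ so that every $\s_r$-edge of~$K$ goes from some~$C_k$ to some~$C_\ell$ with $k < \ell$, and, for each $k < N$, some $\s_r$-edge goes from~$C_k$ to~$C_{k+1}$. In particular, for all $x, y$ in~$K$, we have $x \leads_r y$ or $y \leads_r x$.
\end{prop}

\begin{proof}
We use induction on~$r$, for all~$z$ at once. So we know that any two elements of an $r$-class are comparable for~$\leads_{r-1}$; for $r = 1$, this holds because $1$-classes are singletons.

Draw an arrow $C \to C'$ between two $r$-classes in~$K$ whenever a $\s_r$-edge goes from~$C$ to~$C'$. The resulting graph is finite and connected. It has no directed cycle, loops included, since a cycle would provide a $\s_r$-positive word representing~$1$. Hence reachability is a partial order on the $r$-classes in~$K$. Its Hasse diagram is connected, and every covering relation is an arrow.

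Suppose $C \to C'$ and $C \to C''$. Choose $x, y$ in~$C$ with $x\s_r \in C'$ and $y\s_r \in C''$. Exchanging the roles if needed, we have $x \leads_{r-1} y$. Lemma~\ref{L:Push} gives $x\s_r \leads_r y\s_r$, so $C'$ and~$C''$ are comparable. Therefore $C$ has at most one upper cover. The same conclusion for~$\widetilde z$ shows, by symmetry, that $C$ has at most one lower cover. A finite connected poset with these two properties is a chain.
\end{proof}

\begin{coro}
\label{C:Path}
Let $x, y$ be distinct elements of~$\Div(z)$, and let $m$ be minimal such that they lie in the same $(m+1)$-class. Then a path of~$\G(z)$ with a $\s_m$-positive label goes from one of them to the other. Consequently, Property~C holds in every group~$B_n$.
\end{coro}

\begin{proof}
We have $x \leads_m y$ or $y \leads_m x$. As $x$ and~$y$ lie in different $m$-classes, the path reads at least one~$\s_m$. Property~C follows by taking $z = \D_n^d$ and using~(G1).
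\end{proof}

\subsection{Complexity and heights}

\begin{prop}
\label{P:Complexity}
For every $r \ge 1$, the height~$h_r(z)$ is the number of $r$-classes of~$\G(z)$. If $\s_m$ is the generator of highest index in~$z$, then $c(z) = h_m(z) - 1$. In particular, $c(\D_n^d) = h_{n-1}(\D_n^d) - 1$ holds for $n \ge 2$ and $d \ge 1$.
\end{prop}

\begin{proof}
Elements of different $r$-classes are $<_r$-comparable by Corollary~\ref{C:Path}. If $x, y$ lie in the same $r$-class, then $x\inv y$ has an expression~$u$ in which all indices are less than~$r$. If $w$ were a witness for $x <_r y$, then $u\inv w$ would contradict Property~A. So the $<_r$-chains are the sets that meet each $r$-class at most once, and the first claim follows.

By~(G1), $\Div(z)$ is a single $(m+1)$-class. Let $C_1, \dots, C_N$ be its $m$-classes, numbered as in Proposition~\ref{P:Chain}. Along a path with a $\s_m$-positive label, the number of the current class increases at each letter~$\s_m$ and is otherwise constant. So there are at most $N-1$ such letters. This bound is reached by a path that visits $C_1, \dots, C_N$ in turn.
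\end{proof}

Let $M_n$ be the matrix indexed by the simple $n$-braids whose $(s, t)$-entry is~$1$ if $(s, t)$ is normal, and $0$ otherwise.

\begin{prop}
\label{P:Heights}
For $1 \le r \le n$ and $d \ge 1$, the height~$h_r(\D_n^d)$ is the number of divisors of~$\D_n^d$ whose $d$th factor is right divisible by~$\D_r$. It is also the $\D_r$-entry of the row vector $(1, \dots, 1)\, M_n^d$.
\end{prop}

\begin{proof}
Consider the oriented $\s_i$-edges of~$\G(\D_n^d)$ with $i < r$. They increase the length, so they form no infinite directed path. By~(G2), two such edges leaving the same vertex extend to directed paths of such edges with a common end. By Newman's diamond lemma~\cite{New}, each component therefore has exactly one sink. So $h_r(\D_n^d)$ counts the divisors~$x$ such that $x\s_i \dive \D_n^d$ fails for all $i < r$.

Let $s_1, \dots, s_d$ be the first $d$ factors of a divisor~$x$. If $\s_i$ does not right divide~$s_d$, then $x\s_i$ is a product of $d$ simple braids. Otherwise, $(s_1, \dots, s_d, \s_i)$ is normal. By~(G3), $x$ is therefore a sink exactly when $\s_1, \dots, \s_{r-1}$ all right divide~$s_d$. This means that $\D_r$ right divides~$s_d$, and also that $(s_1, \dots, s_d, \D_r)$ is normal. Such sequences are counted by the stated entry of $(1, \dots, 1)\, M_n^d$.
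\end{proof}

The numerical values listed in~\cite{Dhh} are evaluations of this formula, carried out in~\cite{Dhi}.

\section{The case of three strands}
\label{S:Three}

From now on, we write $a = \s_1$, $b = \s_2$, $A = \s_1\inv$, and $\D = aba = bab$. Conjugation by~$\D$ is the involution~$\phi$ that exchanges~$a$ and~$b$, and we have
\begin{equation}
\label{E:Basic}
\D A = b\inv \D = ab, \qquad A \D = \D b\inv = ba.
\end{equation}
We write $x \ll y$ if $x\inv y$ has an expression in $a, A, b$ that contains~$b$. This relation is transitive, invariant under left multiplication, and implies $x < y$. It is not affected when $x$ or~$y$ is multiplied on the right by a power of~$a$.

\subsection{Standard words}

\begin{defi}
A word in the letters $a, A, b$ is \emph{standard} if it has none of the subwords $aA$, $Aa$, $ab$. So a standard word is either~$a^m$ or $w\,b\,a^m$, where $m \in \mathbb{Z}$ and $w$ is a word in $A$ and~$b$. For $v$ standard, $\wm v$ is the number of letters~$A$ in~$v$, and $\wpl v$ is the number of letters $a$ and~$b$, a subword~$ba$ being counted as one letter.
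\end{defi}

\begin{lemm}
\label{L:Exist}
Every $3$-braid~$x$ can be written $\D^q v$ with $q \in \mathbb{Z}$ and $v$ standard. If $x$ is positive, there is such an expression with $q \ge \wm v$. If $x = y\inv \D^d$ with $y$ positive, there is one with $q + \wpl v \le d$.
\end{lemm}

\begin{proof}
For $s$ a letter, we have $s\,\D^q v = \D^q\,\phi^q(s)\,v$. By~\eqref{E:Basic}, the product of a letter and a standard word is given by the following table, in which $k \ge 0$ and the word~$Au$ of the last row is to be freely reduced.
$$
\begin{array}{c|cc|cc}
v & a \cdot v & b \cdot v & A \cdot v & b\inv \cdot v\\
\hline
\rule{0pt}{12pt}
a^k & a^{k+1} & bv & a^{k-1} & \D\inv\, ba^{k+1}\\
Au & u & bv & Av & \D\inv\, bu\\
bu & \D\, Au & bv & Av & u
\end{array}
$$
Each entry is a power of~$\D$ times a standard word, which proves the first claim. Multiplying by $a$ or~$b$ never decreases $q - \wm v$; starting from~$1$, we get the second claim. Multiplying by $A$ or~$b\inv$ never increases $q + \wpl v$; starting from~$\D^d$, we get the third.
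\end{proof}

\subsection{The ordering of $B_3$}

We first check Property~A, so that nothing in this section is quoted.

\begin{lemm}
\label{L:A3}
No $\s$-positive $3$-strand word represents~$1$.
\end{lemm}

\begin{proof}
The shears $(\xi, \eta) \mapsto (\xi - \eta, \eta)$ and $(\xi, \eta) \mapsto (\xi, \xi + \eta)$ satisfy the braid relation, and they turn every nonzero vector counterclockwise through an angle in~$[0, \pi/2)$. Adding this angle to the polar angle defines increasing homeomorphisms $\alpha, \beta$ of~$\mathbb{R}$. The numbers $\alpha\beta\alpha(t)$ and $\beta\alpha\beta(t)$ agree modulo~$2\pi$ and lie in $[t, t + 3\pi/2)$, so they are equal. Thus $B_3$ acts on~$\mathbb{R}$. As $\alpha(0) = 0 < \beta(0)$, a $\s_2$-positive word sends~$0$ to a positive number. Finally, a $\s_1$-positive word is a power of~$a$ with a positive exponent sum, and that sum is preserved by the relations.
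\end{proof}

All comparisons come from the next observation.

\begin{lemm}
\label{L:Between}
If $v$ is a standard word containing~$b$, then $1 \ll v \ll \D$.
\end{lemm}

\begin{proof}
The first relation is clear. For $v = w\,b\,a^m$, we find $v\inv \D = a^{-m}\, ab\; \phi(w\inv)$, and $\phi(w\inv)$ is again a word in $A$ and~$b$.
\end{proof}

Multiply on the left by~$\D^q$, by~$A$, or by~$b$, and recall that $A\D = ba$. For all integers $q, m, m'$ and all standard words $v, v'$ containing~$b$, we obtain
\begin{gather}
\label{E:Levels}
\D^q a^m \ll \D^q v \ll \D^{q+1} a^{m'},\\
\label{E:Tree}
A\,v \ll b\,a^m \ll b\,v'.
\end{gather}
Relation~\eqref{E:Tree} says that the words~$wb$ are arranged like the nodes of a binary tree read from left to right, with $A$ for a left turn and $b$ for a right turn.

\begin{prop}
\label{P:Linear3}
Property~C holds in~$B_3$. Moreover, the expression~$\D^q v$ of a $3$-braid with $v$ standard is unique.
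\end{prop}

\begin{proof}
By Lemmas~\ref{L:Exist} and~\ref{L:A3}, it suffices to show that distinct pairs $(q, v)$, $(q', v')$ give braids that are comparable for the strict order~$<$. For $q \ne q'$, this follows from~\eqref{E:Levels}. For $q = q'$, cancel~$\D^q$ and the longest common prefix of $v$ and~$v'$; the remaining words are still standard. If neither contains~$b$, they are distinct powers of~$a$. If exactly one does, \eqref{E:Levels} applies. If both do, one begins with~$A$ and the other with~$b$, and \eqref{E:Tree} applies.
\end{proof}

\subsection{The divisors of $\D^d$}

\begin{lemm}
\label{L:Div}
Let $v$ be standard. The braid~$\D^q v$ is positive if and only if $\wm v \le q$. It belongs to~$\Div(\D^d)$ if and only if $\wm v \le q \le d - \wpl v$.
\end{lemm}

\begin{proof}
If $xy = \D^d$ with $y$ positive, then $x = \phi^d(y)\inv \D^d$. So the conditions are necessary, by Lemma~\ref{L:Exist} and uniqueness.

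Conversely, assume $\wm v \le q$. Replace each~$A$ in~$v$ with~$\D\inv ab$ and move the factors~$\D\inv$ to the left. This writes~$\D^q v$ as a product of $q + \wpl v$ braids taken among $a$, $b$, $ab$, $ba$, $\D$. So $\D^q v$ is positive. Moreover, a product of $k$ divisors of~$\D$ divides~$\D^k$, since $ss' = \D$ and $xy = \D^k$ imply $sx \cdot y\,\phi^k(s') = \D^{k+1}$.
\end{proof}

\begin{nota}
The sign~$+$ denotes concatenation of sequences, and $xS$ is the sequence~$S$ with every entry multiplied by~$x$ on the left. We put $I_{i,j} = (a^{-i}, a^{-i+1}, \dots, a^j)$. We let $R_{i,j}$ be empty if $i < 0$ or $j \le 0$, and otherwise we put
\begin{equation}
\label{E:Rec}
R_{i,j} = A\,R_{i-1,j} + b\,I_{i,j} + b\,R_{i,j-1}.
\end{equation}
\end{nota}

\begin{prop}
\label{P:Enum}
For $d \ge 0$, the increasing enumeration of~$\Div(\D^d)$ is
\begin{equation}
\label{E:Enum}
\sum_{q=0}^{d} \D^q\,(I_{q,d-q} + R_{q,d-q}).
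\end{equation}
\end{prop}

\begin{proof}
A standard word containing~$b$ has exactly one of the forms $Av$, $ba^m$, $bv$, where $v$ is a shorter standard word containing~$b$. By induction and~\eqref{E:Tree}, the sequence~$R_{i,j}$ therefore lists in increasing order the standard words~$u$ that contain~$b$ and satisfy $\wm u \le i$ and $\wpl u \le j$. The sequence~$I_{i,j}$ does the same for those without~$b$. So \eqref{E:Enum} consists of the divisors of~$\D^d$ by Lemma~\ref{L:Div}, and it is increasing by~\eqref{E:Levels}.
\end{proof}

\begin{exam}
For $d = 2$, the three terms of~\eqref{E:Enum} are
$$(1, a, aa, b, ba, baa, bb, bba), \quad \D\,(A, 1, a, Ab, Aba, bA, b, ba), \quad \D^2\,(AA, A, 1).$$
The second equals $(ab, aba, abaa, abb, abba, aab, aaba, aabaa)$, and the third equals $(baab, baaba, baabaa)$. These are the $19$~divisors of~$\D^2$.
\end{exam}

\subsection{The Pascal triangle}

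It remains to recognize in~\eqref{E:Enum} the sequence of \cite[Proposition~4.7]{Dhh}, and this is only a change of notation. Let $\delta_p$ be the length~$p$ suffix of the left infinite word $\cdots(baab)(baab)$, and let $S_2^d = (1, a, \dots, a^d)$. Let $t_p$ be $a$, $ba$, $b$, $ab$ according as $p$ is $0$, $1$, $2$, $3$ modulo~$4$.

\begin{prop}
\label{P:Pascal}
For $d \ge 1$, let $S_3^{d,1}$ and~$S_3^{d,2d}$ be empty. For $0 \le q \le d-2$ and $p \in \{2q+2, 2q+3\}$, put\footnote{For odd~$p$, the 2005 arXiv text of~\cite{Dhh} prints the middle index as $p-1$. It should be $p-2$, as here and as in the table and the example that accompany the statement there.}
\begin{equation}
\label{E:Pascal}
S_3^{d,p} = t_p\,\bigl(S_3^{d-1,2q+1} + \delta_{2q+1} S_2^{d-1} + S_3^{d-1,2q+2}\bigr).
\end{equation}
Then, for $d \ge 0$, the increasing enumeration of~$\Div(\D^d)$ is
\begin{equation}
\label{E:Dehornoy}
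\delta_0 S_2^d + S_3^{d,1} + \delta_1 S_2^d + \cdots + \delta_{2d-1} S_2^d + S_3^{d,2d} + \delta_{2d} S_2^d.
\end{equation}
\end{prop}

\begin{proof}
By definition, $\delta_{2q+1} = \phi^q(b)\,\delta_{2q}$ and $\delta_{2q+2} = \phi^q(ab)\,\delta_{2q}$. Using $ab = \D A$, we deduce $\delta_{2q} = \D^q A^q$ and $\delta_{2q+1} = \D^q b A^q$. Hence we have $\D^q I_{q,d-q} = \delta_{2q} S_2^d$ and $\D^q b\, I_{q,d-q} = \delta_{2q+1} S_2^d$. For $0 \le q < d$, set
$$U^{d,2q+1} = \D^q A\, R_{q-1,d-q}, \qquad U^{d,2q+2} = \D^q b\, R_{q,d-q-1}.$$
Then \eqref{E:Rec} becomes
\begin{equation}
\label{E:Three}
\D^q R_{q,d-q} = U^{d,2q+1} + \delta_{2q+1} S_2^d + U^{d,2q+2}.
\end{equation}
As $R_{d,0}$ is empty, \eqref{E:Enum} is the sequence~\eqref{E:Dehornoy} with $U^{d,p}$ in place of~$S_3^{d,p}$. Now $U^{d,1}$ and~$U^{d,2d}$ are empty, and, for $0 \le q \le d-2$, we have
$$U^{d,2q+2} = \phi^q(b)\; \D^q R_{q,d-1-q}, \qquad U^{d,2q+3} = \phi^q(ab)\; \D^q R_{q,d-1-q}.$$
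Here $\phi^q(b) = t_{2q+2}$ and $\phi^q(ab) = t_{2q+3}$. By~\eqref{E:Three} for $d-1$, the sequences~$U^{d,p}$ thus obey~\eqref{E:Pascal}, so they coincide with the sequences~$S_3^{d,p}$.
\end{proof}

\subsection{The well-ordering of $B_3^+$}

Dropping the bound on~$\wpl v$ gives the order type.

\begin{prop}
\label{P:Well}
The ordered set $(B_3^+, <)$ is a well-ordering of type~$\omega^\omega$.
\end{prop}

\begin{proof}
Let $I_i = (a^{-i}, a^{-i+1}, \dots)$, and let $R_i$ be the ordered set of all standard words~$v$ that contain~$b$ and satisfy $\wm v \le i$, so that $R_{-1}$ is empty. For $i \ge 0$, \eqref{E:Tree} gives $R_i = P_i + b\,R_i$, where $P_i = A\,R_{i-1} + b\,I_i$. As words are finite, we deduce
$$R_i = P_i + b\,P_i + b^2 P_i + \cdots.$$
So $R_0$ has type~$\omega^2$ and, inductively, $R_i$ has type $(\omega^{i+1} + \omega) \cdot \omega = \omega^{i+2}$. By Lemma~\ref{L:Div} and~\eqref{E:Levels}, $B_3^+$ is the ordered sum of the sets $\D^q(I_q + R_q)$ for $q \ge 0$. Its type is therefore $\sum_{q \ge 0} (\omega + \omega^{q+2}) = \omega^\omega$.
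\end{proof}

\end{document}
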